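\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Heis}{\operatorname{Heis}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fj}{\mathfrak j}
\newcommand{\Qb}{\overline{\mathbb Q}}
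\newcommand{\quo}{/\!\!/}

\begin{document}

\title{On multiplicities for hyperspherical varieties: the finite field case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a finite field $F$ of large characteristic. A Hamiltonian $G$-variety $M$ induced from a symplectic vector space, for instance a hyperspherical variety, gives a representation of $G(F)$ induced from a Heisenberg--Weil representation. For affine $M$ of corank $2c$, we prove that the largest multiplicity in this representation grows with exponent $c$ in $|F|$. Hence the multiplicities are bounded exactly when $M$ is coisotropic. In that case we give a closed formula for the multiplicity of every Deligne--Lusztig character.
\end{abstract}
\maketitle

\section*{Introduction}
Let $V$ be a symplectic vector space, possibly zero, with Heisenberg group $\Heis(V)$, and put $J(V)=\Sp(V)\ltimes\Heis(V)$. On the Lie algebra $\fj$ of $J(V)$, let $e^*$ be the linear form which kills $\mathfrak{sp}(V)\oplus V$ and is the standard coordinate on the centre. Its coadjoint orbit $\Omega$ is an affine space under $V$. By a \emph{datum} we mean a connected reductive group $G$, a smooth closed subgroup $H$, and a homomorphism $\rho:H\to J(V)$. A datum defines a smooth irreducible symplectic variety with a moment map:
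$$M=G\times^H\{(z,x)\in\Omega\times\fg^*\mid x|_{\fh}=z\circ d\rho\},\qquad \mu[g,z,x]=\Ad^*(g)x.$$
Cotangent bundles $T^*(G/H)$ and symplectic representations of $G$ are of this form. So is every hyperspherical variety, by the structure theorem of Ben-Zvi, Sakellaridis and Venkatesh \cite[Section 3.6]{BZSV}. The \emph{corank} $2c$ of $M$ is the rank of the symplectic form on $\ker d\mu_m$ for general $m$. One calls $M$ \emph{coisotropic} if $c=0$. Hyperspherical varieties are affine and coisotropic.

Now let the datum be defined over a finite field $F$ with $q$ elements and odd characteristic $p$. A non-trivial character $\psi$ of $F$ determines the Heisenberg--Weil representation $\omega$ of $J(V)(F)$, and $M$ is quantized by
$$\Gamma=\Ind_{H(F)}^{G(F)}(\omega\circ\rho).$$
(If $H$ is disconnected we add its twisted forms, see \ref{ssGamma}.) Two questions arise. Are the multiplicities in $\Gamma$ bounded independently of $q$ precisely when $M$ is coisotropic? If so, what are they? For $M=T^*(G/H)$, boundedness was conjectured by Aizenbud and Avni \cite{AA}, who proved it in type $A$, and Shechter \cite{She} proved it in general. We treat all affine $M$, with or without an invariant polarization, and all their Galois twisted forms, provided that $p$ is large.

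Fix a datum over $\Qb$ for which $M$ is affine, and a model of it over a ring of $S$-integers. A datum over $F$ is a \emph{form} of the fixed one if over $\overline F$ it is isomorphic to a fibre of the model. Throughout, $p$ exceeds a bound depending only on the model. We write $\Gamma_\nu$ for the representation obtained over the extension $F_\nu$ of degree $\nu$.

Let $T$ be a maximal torus of $G$ over $F$. For a coset $C$ of a subtorus of $T_{\overline F}$, put $L_C=Z_G(C)^\circ$ and
$$M(C)=\{m\in M^C\mid \mu(m)\in\ft^*,\ \langle\mu(m),d\alpha^\vee\rangle\neq0\text{ for all roots $\alpha$ of }L_C\}.$$
A \emph{slice} is a pair $(C,Z)$, where $Z$ is a connected component of $M(C)$ with $\dim Z=2\codim_TC$. Each Frobenius stable slice carries an explicit sign $\kappa_Z:C(F)\to\{\pm1\}$, defined in \ref{sssign}. We prove the following statements.

\begin{theorem*}[1]
There is a constant $A$ such that $\langle\Gamma,\pi\rangle\leq Aq^c$ for every $F$, every form over $F$, and every $\pi\in\Irr(G(F))$. For each form there are $n\geq1$ and $\delta>0$ such that $\Gamma_\nu$ has an irreducible constituent of multiplicity at least $\delta q^{\nu c}$ for all large multiples $\nu$ of $n$. In particular, the multiplicities are bounded if and only if $M$ is coisotropic.
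\end{theorem*}

\begin{theorem*}[2]
If $M$ is coisotropic, there are finitely many slices, and for every character $\theta$ of $T(F)$,
$$\langle\Gamma,R_T^G(\theta)\rangle=\sum_{(C,Z)}\frac{\varepsilon_{L_C}\varepsilon_T}{|C(F)|}\sum_{s\in C(F)}\kappa_Z(s)\theta(s)^{-1},$$
where $(C,Z)$ runs over the Frobenius stable slices.
\end{theorem*}

\begin{theorem*}[3]
Let $(G,V)$ be a form of $(\SL_2^3,2\otimes2\otimes2)$, $(\SL_6,\wedge^3)$, $(\Spin_{12},32)$ or $(E_7^{\rm sc},56)$. For a subtorus $S$ of $T$ over $F$, let $\delta(\theta,S)$ be $1$ if $\theta$ is trivial on $S(F)$, and $0$ otherwise. Then
$$\langle\omega,R_T^G(\theta)\rangle=\delta(\theta,T)+\sum_{\{a,a^{-1}\}}\epsilon_a\,\delta(\theta,\ker a).$$
The sum is over the Galois stable pairs of opposite weights of $V$, with $\epsilon_a=1$ if $a$ is defined over $F$ and $\epsilon_a=-1$ otherwise.
\end{theorem*}

Formulas for the multiplicities of Deligne--Lusztig characters are due to Srinivasan \cite{Sri} for dual pairs, Lusztig \cite{Lu2} for symmetric spaces, Reeder \cite{Ree} for restriction to reductive subgroups, and Liu, Ma and Shi \cite{LMS} for the Fourier--Jacobi models of classical groups. The closest general results known to us concern spherical subgroups \cite{Shi}, with twists by additive and multiplicative characters allowed in \cite{TP}. They do not involve the Weil representation. For the forms of $\SL_2^3$, Theorem (3) follows from the complete decompositions of Wang \cite{Wang}. Our results have two limits: the bound on $p$ is not explicit, and Theorem (2) determines only the uniform part of $\Gamma$. For products of general linear and unitary groups this is all of $\Gamma$.

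The proofs begin by writing the character of $\Gamma$ as a sum over fixed points in $M$. By the theorem of Springer and Kazhdan, each multiplicity then becomes a trace of Frobenius on varieties built from the sets $\mu^{-1}(\lambda+\fb^\perp)$. We bound their dimensions using Losev's equidimensionality theorem. For $c=0$ and $\lambda=0$ this auxiliary step is the Lagrangian property conjectured by Finkelberg, Ginzburg and Travkin \cite{FGT}, who treat the generic level sets. Theorem (2) comes from enlarging the base field and taking a limit, an idea taken from \cite{Lu2,Ree,LMS}. The passage from Deligne--Lusztig characters to irreducible ones is a variant of the positivity argument in \cite{She}.

Section 1 collects the known results that we use. Section 2 contains the geometry. Theorems (1), (2) and (3) are proved in Sections 3, 4 and 5 respectively.

\section{Notation and Preliminaries}
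\subsection{} We keep the following notation:
\begin{itemize}
\item $\Fr$ = the Frobenius of $F$, and $\chi$ = the quadratic character of $F^\times$;
\item $r$ = the rank of $G$, and $W$ = its Weyl group;
\item $G_s$ = the connected centralizer of a semisimple element $s$;
\item $N_L$ = the number of positive roots of a connected reductive group $L$;
\item $\varepsilon_L=(-1)^{F\text{-rank of }L}$;
\item $\ft^*=(\fg^*)^T$, and likewise $\fl^*=(\fg^*)^D$ if $L=Z_G(D)^\circ$ with $D\subset T$;
\item $\Lambda_\lambda=\mu^{-1}(\lambda+\fb^\perp)$, for $\lambda\in\ft^*$ and a Borel subgroup $B\supset T$.
\end{itemize}
Representations are identified with their characters. We fix $\ell=2$ and an isomorphism $\Qb_\ell\simeq\mathbb C$. Over $F_\nu$, the character $\psi$ is composed with the trace, and $\chi,\theta$ with the norm.

\subsection{}\label{sslarge} For large $p$ the exponential is an equivariant isomorphism from the nilpotent cone of $\fg$ to the unipotent variety of $G$. It commutes with all automorphisms of $G$, so it is defined over $F$ for every form. For nilpotent $\xi$, we have $\exp\xi\in H$ if and only if $\xi\in\fh$, and then $\rho(\exp\xi)=\exp(d\rho\,\xi)$. These statements hold in characteristic zero and spread out. We also assume that $p>\dim V+2$, and that $p$ is large enough for \ref{ssDL} to apply to the finitely many types of groups $G_s$.

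\subsection{}\label{ssGamma} Let $g_iH$ represent the $G(F)$-orbits on $(G/H)(F)$. By Lang's theorem there is $j_i\in J(V)$ with $j_i^{-1}\Fr(j_i)=\rho(g_i^{-1}\Fr(g_i))$. Then $H_i=g_iHg_i^{-1}$ and $\rho_i(h)=j_i\rho(g_i^{-1}hg_i)j_i^{-1}$ are defined over $F$. We put
$$\Gamma=\bigoplus_i\Ind_{H_i(F)}^{G(F)}(\omega\circ\rho_i).$$
There is one summand if $H$ is connected. The map $[g,z,x]\mapsto[gg_i^{-1},j_iz,\Ad^*(g_i)x]$ identifies $M$, over $F$, with the variety attached to $(H_i,\rho_i)$. Thus any point of $(G/H)(F)$ may serve as the base point.

\subsection{}\label{ssWeil} We need three properties of $\omega$ (see \cite{Ger}, and \cite{Tho} for the third).
\begin{itemize}
\item[(a)] If $V=V_0\perp V'$, the pull-back of $\omega$ to $J(V_0)(F)\times\Sp(V')(F)$ is $\omega_{V_0}\otimes\omega_{V'}$.
\item[(b)] Let $U$ be a maximal unipotent $F$-subgroup of $\Sp(V)$, and $V_+$ the Lagrangian it stabilizes. On the $F$-points of $U\ltimes\Heis(V)$, the representation $\omega$ is induced from the character of $U(F)\ltimes(V_+(F)\times F)$ given by $\psi$ on the last factor.
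\item[(c)] If $\dim V=2k$, $g\in\Sp(V)(F)$ and $g-1$ is invertible, then $\omega(g)=\chi((-1)^k\det(g-1))$.
\end{itemize}

\subsection{}\label{ssDL} The character formula \cite[Theorem 4.2]{DL} gives, for any class function $f$ on $G(F)$,
\begin{equation}\label{eqDL}
\langle f,R_T^G(\theta)\rangle=\sum_{s\in T(F)}\frac{\theta(s)^{-1}}{|G_s(F)|}\sum_{u\in G_s(F)\text{ unipotent}}f(su)\,Q_T^{G_s}(u),
\end{equation}
where $Q_T^{G_s}$ is the Green function.

Let $L=G_s$, and let $\ft^*_{\rm reg}\subset\ft^*$ be the set where no coroot of $L$ vanishes. The map $L\times^T\ft^*_{\rm reg}\to\fl^*$ is a finite \'etale cover of the regular semisimple set. Let $K_T^L$ be the intermediate extension of the direct image of $\Qb_\ell$ under this cover, shifted to lie in degree $0$ on that open set. It is pure of weight $0$. Over $\overline F$ it is the direct image of $\Qb_\ell$ under the small map
$$\{(x,B')\mid B'\text{ a Borel subgroup of }L,\ x\in\fl^*,\ x|_{\fn_{B'}}=0\}\longrightarrow\fl^*,$$
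where $\fn_{B'}$ is the nilradical. Let $k_T^L$ be the trace function of $K_T^L$. If $T$ is split, $k_T^L(x)$ is the number of rational points in the fibre over $x$.

\begin{theorem}[Springer \cite{Spr}, Kazhdan \cite{Kaz}; see also \cite{Let}]\label{SK}
For large $p$ and $x\in\fl^*(F)$,
$$\sum_{\xi\in\fl(F)\text{ nilpotent}}Q_T^L(\exp\xi)\,\psi(\langle x,\xi\rangle)=\varepsilon_L\varepsilon_T\,q^{N_L}\,k_T^L(x).$$
\end{theorem}

\subsection{} The next two lemmas concern the two reductions mentioned in the introduction.

\begin{lemma}\label{uniform}
There is a constant $A_W$, depending only on $W$, such that for every character $f$ of $G(F)$ and every $\pi\in\Irr(G(F))$,
$$\langle f,\pi\rangle\leq A_W\max_{T,\theta}|\langle f,R_T^G(\theta)\rangle|.$$
\end{lemma}
\begin{proof}
Take a regular embedding $G\subset\widetilde G$. Deligne--Lusztig characters of $\widetilde G(F)$ restrict to those of $G(F)$. Replacing $f$ by its induced character and $\pi$ by a character above it, we may assume that the centre of $G$ is connected.

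By \cite[4.23, 4.26]{Lu1}, each Lusztig series is then partitioned into families with two properties. First, the space of uniform functions is spanned by functions each involving only one family. Second, the degrees in a family have the form $P(q)/n$, with $n$ bounded in terms of $W$, where $P$ is a product of cyclotomic polynomials and a power of $q$, and $\deg P\leq N_G$ depends only on the family. So the ratios of these degrees are bounded in terms of $W$.

The regular character is uniform \cite[Section 7]{DL}. Projecting it to the family $\mathcal F$ of $\pi$, we see that
$$\varphi=\sum_{\pi'\in\mathcal F}\frac{\pi'(1)}{\pi(1)}\,\pi'$$
is uniform. A series contains at most $|W|$ distinct Deligne--Lusztig characters $R_i$. They are orthogonal, with $1\leq\langle R_i,R_i\rangle\leq|W|$. Hence $|\mathcal F|\leq|W|^2$, the norm $\|\varphi\|$ is bounded, and $\varphi=\sum b_iR_i$ with $|b_i|\leq\|\varphi\|$. It remains to note that $\langle f,\pi\rangle\leq\langle f,\varphi\rangle$.
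\end{proof}

A function of $\nu$ in a progression $1+n\mathbb Z_{\geq0}$ is called \emph{exponential} if it is a finite sum $\sum b_i\beta_i^\nu$ with $\beta_i\in\mathbb C^\times$. By the Lefschetz trace formula, the sum of a trace function over the $F_\nu$-points of a variety is exponential.

\begin{lemma}\label{limit}
Let $m_\nu$ be integers converging to $m_\infty$ along the progression. Suppose that $P_\nu$ and $P_\nu m_\nu$ are exponential and $P_1\neq0$. Then $m_1=m_\infty$.
\end{lemma}
\begin{proof}
The exponential function $P_\nu(m_\nu-m_\infty)$ vanishes for large $\nu$. By a Vandermonde determinant it vanishes on the whole progression.
\end{proof}

\section{The Borel level sets of the moment map}
\subsection{} Until \ref{ssred} we work over $\Qb$. Let $\varpi$ be the symplectic form of $M$. Let $\bar\mu:M\to\fg^*\quo G=\ft^*/W$ be the map induced by $\mu$, and $r'$ the dimension of its image.

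\begin{theorem}[Losev \cite{Los}]\label{Losev}
For an irreducible smooth affine symplectic variety $M$ with a Hamiltonian action of $G$, all irreducible components of all fibres of $\bar\mu$ have the same dimension. Moreover $\Qb(M)^G$ is the fraction field of $\Qb[M]^G$.
\end{theorem}

For general $m$, the space $\ker d\mu_m=(\fg m)^\perp$ therefore has dimension $\dim M\quo G$. Its radical $\fg m\cap\ker d\mu_m$ has dimension $\dim\mu(M)-\dim G\mu(m)=r'$. Hence
\begin{equation}\label{corank}
\dim M\quo G=r'+2c.
\end{equation}

We say that a differential form \emph{vanishes on} a constructible set if its pull-back to every smooth variety mapping into that set is zero. By generic smoothness, a form whose pull-back to a smooth variety is zero vanishes on the image of that variety.

\begin{lemma}\label{forms}
Let $\beta$ be a differential form on $M$.
\begin{itemize}
\item[(1)] If $\beta$ vanishes on a constructible set, it vanishes on its closure.
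\item[(2)] Let $X$ be a smooth curve, and let $\mathcal A\subset M\times X$ be closed, irreducible and dominant over $X$. If $\beta$ vanishes on the general fibre of $\mathcal A$, it vanishes on every fibre.
\end{itemize}
\end{lemma}
\begin{proof}
1) Pull $\beta$ back to resolutions of the components of the closure.

2) Fix a fibre. By semistable reduction, after a finite base change we may replace $\mathcal A$ by a smooth variety, proper and surjective over it, in which this fibre is reduced. On the locus which is smooth over $X$, the relative form defined by $\beta$ is a generically zero section of a vector bundle, so it is zero. This locus is dense in the chosen fibre, and (1) applies.
\end{proof}

\begin{proposition}\label{rank}
The form $\varpi^{c+1}$ vanishes on $\Lambda_\lambda$ for every $\lambda\in\ft^*$.
\end{proposition}
\begin{proof}
For a coadjoint orbit $O$, normalize the Kirillov form by $\varpi_O(\xi\mu(m),\xi'\mu(m))=\varpi(\xi m,\xi'm)$. On $\mu^{-1}(O)$ put $\eta_O=\varpi-\mu^*\varpi_O$. Call a constructible set $E\subset M$ \emph{small} if $\eta_O^{c+1}$ vanishes on $E\cap\mu^{-1}(O)$ for every $O$. We make three observations.

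(i) The form $\eta_O$ is $G$-invariant and is defined on the spaces $\fg m+\ker d\mu_m$. Its kernel contains $\fg m$, because $\ker d\mu_m=(\fg m)^\perp$. So its pull-back under an action map $G\times E\to M$ comes from the second factor. Hence $GE$ is small if $E$ is small.

(ii) For the same reason, the dense $G$-stable open set $M^\circ$ on which $d\mu$ has maximal rank and $\varpi|_{\ker d\mu}$ has rank $2c$ is small.

(iii) The set $\lambda+\fb^\perp$ meets finitely many orbits $O$, and $\varpi_O$ vanishes on each intersection \cite[Theorem 3.3.7]{CG}. So a set $E\subset\Lambda_\lambda$ is small if and only if $\varpi^{c+1}$ vanishes on it.

Let $\mathcal C$ be the normalization of the closure of $\bar\mu(M)$. By (iii) it suffices to prove that every fibre of $M\to\mathcal C$ is small. This map is equidimensional by Theorem \ref{Losev} and has a normal target, so it is universally open by Chevalley's criterion.

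Choose a smooth irreducible curve $X\to\mathcal C$ through the given point, such that $M^\circ$ is dense in the general fibre of $M_X=M\times_{\mathcal C}X$. By openness every component of $M_X$ dominates $X$. After a finite base change, $X\to\ft^*/W$ lifts to $\lambda:X\to\ft^*$. Let $\mathcal A$ be the union of those components of the closure of
$$\{(m,t)\in M_X\mid m\in M^\circ\cap\Lambda_{\lambda(t)}\}$$
which dominate $X$. It is $B$-stable, so $G\mathcal A$ is closed. Every element of $\fg^*$ with the same invariants as $\lambda(t)$ is conjugate into $\lambda(t)+\fb^\perp$. Hence $G\mathcal A$ contains the general fibre of $M_X$, and so $G\mathcal A=M_X$.

By (ii), (iii) and Lemma \ref{forms}, the form $\varpi^{c+1}$ vanishes on every fibre of $\mathcal A$. These fibres are thus small, and by (i) so are all fibres of $M_X$.
\end{proof}

\subsection{}\label{ssfixed} Let $D$ be a closed subgroup of $T$, and put $S=D^\circ$ and $L=Z_G(D)^\circ$. Let $Y$ be a connected component of $M^D$. It is smooth, symplectic and $L$-stable, say of dimension $2y$. Put $Y_T=Y\cap\mu^{-1}(\ft^*_{\rm reg})$, with regularity taken in $L$.

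\begin{lemma}\label{fixed}
\begin{itemize}
\item[(1)] $\mu(Y)\subset(\fl/\fs)^*$.
\item[(2)] $Y_T$ is empty or smooth of pure dimension $2(y-N_L)$.
\item[(3)] $\dim(Y\cap\Lambda_\lambda)\leq y+c$ for all $\lambda$ and all $B\supset T$.
\end{itemize}
\end{lemma}
\begin{proof}
1) Equivariance gives $\mu(Y)\subset\fl^*$. If $[g,z,x]\in Y$, then $g^{-1}Sg\subset H$, and its image under $\rho$ is a torus fixing $z$. The stabilizer of $e^*$ is $\Sp(V)\times\mathbb G_a$, and $e^*$ kills the Lie algebra of any torus in it. Hence $x$ kills the Lie algebra of $g^{-1}Sg$.

2) The map $L\times^TY_T\to Y$ is a base change of the \'etale map $L\times^T\ft^*_{\rm reg}\to\fl^*$.

3) In a symplectic space of dimension $2y$, a subspace on which the form has rank at most $2c$ has dimension at most $y+c$. Now use Proposition \ref{rank}.
\end{proof}

\begin{lemma}\label{large}
There are a subtorus $S\subset T$ and a component $Z$ of $M(S)$ with $\dim Z\geq2(\codim S+c)$.
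\end{lemma}
\begin{proof}
By Luna's slice theorem, the closed orbits over a dense open subset of $M\quo G$ have stabilizers conjugate to one reductive group $K$. We may assume that a maximal torus $S$ of $K$ lies in $T$. Put $L=Z_G(S)$. Some component $Y$ of $M^S$ dominates $M\quo G$ and contains a point $m$ with stabilizer $K$. The stabilizer of $m$ in $L$ has identity component $S$. This has two consequences.

First, $\dim Y\geq\dim L/S+\dim M\quo G$. Second, $\mu:Y\to(\fl/\fs)^*$ is a submersion at $m$, so $Y_T\neq\emptyset$ and $r'\geq\codim S$. By Lemma \ref{fixed}(2) and (\ref{corank}), any component $Z$ of $Y_T$ satisfies
$$\dim Z\geq\codim S+r'+2c\geq2(\codim S+c).\qedhere$$
\end{proof}

\subsection{}\label{ssred} We pass to $\overline F$. For $s\in T$, let $D(s)$ be the reduced subgroup of the elements of $T$ which fix $M^s$ pointwise and centralize $G_s$. Then $M^{D(s)}=M^s$ and $Z_G(D(s))^\circ=G_s$.

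Embed the model of $M$ equivariantly in a $T$-module, and let $\Xi$ be the finite set formed by its weights and by the roots. Each $D(s)$ is cut out by a subset of $\Xi$, so only finitely many groups $D$ occur. The set $\{s\mid D(s)=D\}$ is the complement in $D$ of the smaller groups which occur, so it is open in $D$.

A \emph{piece} is a pair $(C^\circ,Y)$, where $C^\circ$ is a connected component of such a set and $Y$ is a connected component of $M^D$. The closure $C$ of $C^\circ$ is a coset of $S=D^\circ$. The products $C^\circ\times Y$ partition $\{(s,m)\in T\times M\mid sm=m\}$, and Frobenius permutes them. For a piece we keep the notation $L,y,Y_T$ of \ref{ssfixed} and put
$$\widetilde Y=\{(m,B')\mid m\in Y,\ B'\text{ a Borel subgroup of }L,\ \mu(m)|_{\fn_{B'}}=0\}.$$
Let $\widetilde Y'\subset\widetilde Y$ be the part where $\mu(m)$ is not regular semisimple in $\fl^*$.

\begin{proposition}\label{dims}
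For large $p$, Lemma \ref{fixed} holds for all pieces, Lemma \ref{large} holds over $\overline F$, and
$$\dim\widetilde Y\leq N_L+y+\codim C+c,\qquad\dim\widetilde Y'\leq N_L+y+\codim C+c-1.$$
The number of pieces and the dimensions of the spaces $H_c^*(\widetilde Y,\Qb_\ell)$ are bounded independently of $p$.
\end{proposition}
\begin{proof}
The proofs of Lemma \ref{fixed}(1),(2) apply unchanged. The variety $M^s$ is the intersection of $M$ with the sum of the weight spaces for $\Sigma=\{a\in\Xi\mid a(s)=1\}$. Every element of $\Xi$ in the group generated by $\Sigma$ lies in $\Sigma$. So in characteristic zero the same intersection is the fixed locus of $\bigcap_{a\in\Sigma}\ker a$. After enlarging the base ring, the varieties $Y$ and $\widetilde Y$ are therefore geometric fibres of finitely many schemes of finite type. Constructibility of fibre dimensions and of cohomology gives Lemma \ref{fixed}(3), Lemma \ref{large} and the last assertion.

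Choose $B\supset T$ and put $B_L=B\cap L$. By Lemma \ref{fixed}(1),
$$\widetilde Y=L\times^{B_L}\bigcup_{\lambda\in(\ft/\fs)^*}(Y\cap\Lambda_\lambda).$$
This gives the first inequality. On $\widetilde Y'$, the parameter $\lambda$ vanishes on a coroot of $L$. Such a coroot is not in $\fs$, since its root takes the value $2$ on it and vanishes on $\fs$. This gives the second inequality.
\end{proof}

\section{The order of growth of the multiplicities}
\subsection{} We first compute the character of $\Gamma$. If the image in $\Sp(V)$ of $h\in J(V)$ has eigenvalues $a_1^{\pm1},\dots,a_k^{\pm1}$, put
$$\Delta(h)=\prod_{a_i\neq1}(a_i+a_i^{-1}-2).$$
For $s$ semisimple and $m=[g,z,x]\in M^s$, put $\Delta(s,m)=\Delta(\rho(g^{-1}sg))$.

\begin{lemma}\label{Weilchar}
Let $h\in J(V)(F)$ be semisimple, and let $\xi\in\fj(F)$ be nilpotent and fixed by $h$. Then
$$\omega(h\exp\xi)=\chi(\Delta(h))\,q^{-\frac12\dim\Omega^h}\sum_{z\in\Omega^h(F)}\psi(\langle z,\xi\rangle).$$
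\end{lemma}
\begin{proof}
The order of $h$ is prime to $p$, so $h$ fixes a point of the affine space $\Omega(F)$. After conjugation, $h\in\Sp(V)(F)$. Write $V=V_0\perp V'$ with $V_0=V^h$. Then $\xi=\xi_0+\xi'$, with $\xi_0$ in the Lie algebra of $J(V_0)$ and $\xi'\in\mathfrak{sp}(V')$. By \ref{ssWeil}(a),(c),
$$\omega(h\exp\xi)=\chi(\Delta(h))\,\omega_{V_0}(\exp\xi_0).$$
The element $\exp\xi_0$ lies in a group $U\ltimes\Heis(V_0)$ as in \ref{ssWeil}(b), of nilpotency class less than $p$. By (b), the restriction of $\omega_{V_0}$ to this group corresponds to $e^*$ under the orbit method. The orbit of $e^*$ consists of the restrictions of the elements of $\Omega^h(F)$. Kirillov's character formula (see \cite{Kaz}) finishes the proof.
\end{proof}

\begin{proposition}\label{char}
Let $s\in G(F)$ be semisimple, and let $\xi\in\fg^s(F)$ be nilpotent. Then
$$\Gamma(s\exp\xi)=\sum_{m\in M^s(F)}\chi(\Delta(s,m))\,q^{-\frac12\dim_mM^s}\,\psi(\langle\mu(m),\xi\rangle).$$
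\end{proposition}
\begin{proof}
Both sides are sums over $(G/H)(F)$, and by \ref{ssGamma} it suffices to compare the terms at the base point. Both vanish unless $s\in H$. Suppose that $s\in H$. By \ref{sslarge}, the term on the left is $\omega(\rho(s)\exp(d\rho\,\xi))$ if $\xi\in\fh$, and is zero otherwise.

Put $e=\dim(\fg/\fh)^s$. At a fixed point $m$ over the base point, $T_mM$ has an $s$-stable filtration with quotients $\fg/\fh$, $V$ and $\fh^\perp$. So $\dim_mM^s=2e+\dim\Omega^{\rho(s)}$. For $z\in\Omega^{\rho(s)}(F)$, the $s$-invariant forms $x$ extending $z\circ d\rho$ form an affine space under $(\fh^\perp)^s$. As $\xi$ is $s$-invariant, the sum of $\psi(\langle x,\xi\rangle)$ over the rational points of this space is $q^e\psi(\langle z,d\rho\,\xi\rangle)$ if $\xi\in\fh$, and is zero otherwise. Now apply Lemma \ref{Weilchar}.
\end{proof}

\subsection{}\label{ssDelta} Let $(C^\circ,Y)$ be a piece. The group $D$ acts on the pull-back to $Y$ of the vector bundle $G\times^HV$. Its weights are constant on $Y$; let $a_1^{\pm1},\dots,a_j^{\pm1}$ be the non-trivial ones. For $s\in C^\circ$ we have $(T_mM)^s=(T_mM)^D$, so $a_i(s)\neq1$. Hence on $C^\circ\times Y$ the function $\Delta(s,m)$ equals
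\begin{equation}\label{Delta}
\Delta_Y(s)=\prod_{i=1}^j\frac{(a_i(s)-1)^2}{a_i(s)}.
\end{equation}
This is a regular function on $C$, defined over $F$ if the piece is Frobenius stable. Combining (\ref{eqDL}), Proposition \ref{char} and Theorem \ref{SK}, we obtain
\begin{equation}\label{main}
\langle\Gamma,R_T^G(\theta)\rangle=\sum_{(C^\circ,Y)}\varepsilon_L\varepsilon_T\,\frac{q^{N_L-y}}{|L(F)|}\,\mathsf A(C^\circ,Y)\,\mathsf B(Y).
\end{equation}
Here the sum is over the Frobenius stable pieces, and
$$\mathsf A(C^\circ,Y)=\sum_{s\in C^\circ(F)}\theta(s)^{-1}\chi(\Delta_Y(s)),\qquad\mathsf B(Y)=\sum_{m\in Y(F)}k_T^L(\mu(m)).$$
By the definition of $K_T^L$ and Lang's theorem, the points $m$ with $\mu(m)$ regular semisimple contribute
\begin{equation}\label{regular}
\frac{|L(F)|}{|T(F)|}\,|Y_T(F)|
\end{equation}
to $\mathsf B(Y)$.

\subsection{} We can now determine the order of growth.

\begin{proof}[Proof of Theorem (1)]
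1) The number $\mathsf B(Y)$ is the trace of Frobenius on $H_c^*(Y_{\overline F},\mu^*K_T^L)$. By proper base change this graded space is isomorphic to $H_c^*(\widetilde Y,\Qb_\ell)$. Its weights in degree $i$ are at most $i$ by \cite{Del}. Hence Proposition \ref{dims} gives
$$\mathsf B(Y)=O(q^{N_L+y+\codim C+c}),$$
with a constant independent of $F$, of the form and of $T$. We also have $|\mathsf A(C^\circ,Y)|\leq2^rq^{\dim C}$ and $|L(F)|\geq2^{-r}q^{2N_L+r}$. So each term of (\ref{main}) is $O(q^c)$, and the number of terms is bounded. Lemma \ref{uniform} gives the upper bound.

2) Take $(S,Z)$ as in Lemma \ref{large}. Choose $n$ such that $T$ splits over $F_n$ and $\Fr^n$ stabilizes $Z$ and all pieces. For $n\mid\nu$, apply (\ref{main}) over $F_\nu$ and sum over the $2^r$ characters with $\theta^2=1$. Only the squares $s$ in $T(F_\nu)$ survive. The $a_i$ extend to characters of $T$, so (\ref{Delta}) shows that $\chi(\Delta_Y(s))=1$ for these $s$. Moreover $\varepsilon_L\varepsilon_T=1$ and $k_T^L\geq0$. Thus all remaining terms are non-negative.

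Keep only the squares in $S(F_\nu)$ with $M^s=M^S$ and $G_s=L_S$, and only the part of (\ref{regular}) which comes from $Z$. These conditions on $s$ hold on a dense open subset of $S$, and $y-N_L=\frac12\dim Z$. By the Lang--Weil estimate, for large $\nu$,
$$\sum_{\theta^2=1}\langle\Gamma_\nu,R_T^G(\theta)\rangle\gg q^{\nu(\dim S-r+\frac12\dim Z)}\geq q^{\nu c}.$$
Each $R_T^G(\theta)$ is here a principal series representation, of length at most $|W|$. The lower bound follows.
\end{proof}

\section{The multiplicities of the Deligne--Lusztig characters}
\subsection{}\label{sssign} In this section $c=0$. We begin by relating slices to pieces.

\begin{lemma}\label{slices}
For every piece, $\dim Y_T\leq2\codim C$. The slices are the pairs $(C,Z)$ with $Z$ a component of $Y_T$, for the pieces at which equality holds. For a slice, $\dim\mu(Z)=\codim C$.
\end{lemma}
\begin{proof}
For $\lambda\in\ft^*_{\rm reg}$, the variety $Y\cap\Lambda_\lambda$ is the product of the unipotent radical of $B_L$ with $Y\cap\mu^{-1}(\lambda)$. By Lemma \ref{fixed}, the fibres of $\mu:Y_T\to(\ft/\fs)^*$ thus have dimension at most $y-N_L=\frac12\dim Y_T$. This proves the inequality, and shows that $\dim\mu(Z)=\codim C$ in case of equality.

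Let $(C_1,Z)$ be a slice. A dense open subset of $C_1$ lies in one set $C^\circ$. Then $C_1\subset C$ and $M(C_1)=M(C)$. So $Z$ is a component of some $Y_T$, and $2\codim C_1=\dim Z\leq2\codim C$. This forces $C_1=C$. The converse is clear.
\end{proof}

Let $(C,Z)$ be a Frobenius stable slice, with $Z\subset Y$. The normalization of the double cover $w^2=\Delta_Y(s)$ of $C$ is defined over $F$. By (\ref{Delta}) it is isomorphic over $\overline F$ to the cover $w^2=\prod a_i(s)$, so it is \'etale. For $s\in C(F)$ we put $\kappa_Z(s)=1$ if $s$ lifts to a rational point of this cover, and $\kappa_Z(s)=-1$ otherwise. On $C^\circ(F)$ we have $\kappa_Z=\chi\circ\Delta_Y$.

Let $e_\nu(C,Z)$ be the mean value of $\kappa_Z\theta^{-1}$ on $C(F_\nu)$, the functions being formed over $F_\nu$. They are the traces of a local system of rank one and finite order on $C$. Over $\overline F$ this is a translate of a Kummer local system on the torus $S$. If it is geometrically non-trivial, its compactly supported cohomology vanishes. Therefore
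\begin{equation}\label{dichotomy}
\text{either }e_\nu(C,Z)=0\text{ for all }\nu,\quad\text{or }e_\nu(C,Z)=\zeta^\nu\text{ for a root of unity }\zeta.
\end{equation}

\subsection{} We now vary the base field.

\begin{proof}[Proof of Theorem (2)]
There are finitely many slices by Lemma \ref{slices}. Choose $n$ such that $T$ splits over $F_n$, the map $\Fr^n$ stabilizes all pieces and all components of the $Y_T$, and $\zeta^n=1$ for all roots of unity in (\ref{dichotomy}). For $\nu\equiv1\pmod n$, the stable pieces, the stable slices, the signs $\varepsilon_L\varepsilon_T$ and the numbers $e_\nu(C,Z)$ do not depend on $\nu$.

Let $m_\nu$ be the left side of (\ref{main}) over $F_\nu$. It is an integer. Since $|G(F_\nu)|/|L(F_\nu)|=|(G/L)(F_\nu)|$, formula (\ref{main}) shows that $|G(F_\nu)|\,m_\nu$ is exponential. By Lemma \ref{limit} it suffices to compute the limit of $m_\nu$.

Consider a stable piece. Argue as in the proof of Theorem (1), with the bound on $\dim\widetilde Y'$. The points with $\mu(m)$ not regular semisimple then contribute $O(q^{-\nu})$ to $m_\nu$. By (\ref{regular}), the other points contribute
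$$\varepsilon_L\varepsilon_T\cdot\frac{|C(F_\nu)|\,|Y_T(F_\nu)|}{|T(F_\nu)|\,q^{\nu(y-N_L)}}\cdot\frac{\mathsf A_\nu(C^\circ,Y)}{|C(F_\nu)|}.$$
The last factor has absolute value at most $1$. If $Y_T$ is empty or $\dim Y_T<2\codim C$, the middle factor tends to $0$. Otherwise, by Lang--Weil, it tends to the number of Frobenius stable components $Z$ of the smooth variety $Y_T$. For each such $Z$ the last factor tends to $e_1(C,Z)$, because $C^\circ$ is dense in $C$. By Lemma \ref{slices},
$$\lim m_\nu=\sum_{(C,Z)}\varepsilon_{L_C}\varepsilon_T\,e_1(C,Z),$$
which is the required formula.
\end{proof}

\subsection{} We record two consequences. The first compares any multiplicity with a principal series multiplicity after base change; for restriction to subgroups, compare \cite{Pra}.

\begin{corollary}
If $\nu$ is sufficiently divisible and $B\supset T$ is a Borel subgroup over $F_\nu$, then
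$$|\langle\Gamma,R_T^G(\theta)\rangle|\leq\big\langle\Gamma_\nu,\Ind_{B(F_\nu)}^{G(F_\nu)}(\theta\circ\operatorname{N}_{F_\nu/F})\big\rangle\leq\#\{\text{slices}\}.$$
\end{corollary}
\begin{proof}
Apply Theorem (2) over $F_\nu$. A slice contributes $1$ if its local system is geometrically trivial, and $0$ otherwise. Over $F$ only slices of the first kind contribute, each by a root of unity.
\end{proof}

\begin{corollary}
Suppose that a general point of $M$ has trivial stabilizer. Let $b_T$ be the number of Frobenius stable components of $M(\{1\})$. Then $\langle\Gamma,\varepsilon_G\varepsilon_TR_T^G(\theta)\rangle=b_T$ for all but $O(q^{r-1})$ characters $\theta$.
\end{corollary}
\begin{proof}
The map $\mu$ is dominant, so $\dim M=\dim G+r$ by (\ref{corank}). Hence $M(\{1\})$ has pure dimension $2r$, and its components are slices. Let $(\{s\},Z)$ be any slice with $C$ a point. Then $\mu(Z)$ is dense in $\ft^*$, so $Z$ contains a non-empty open subset of $M(\{1\})$. The $G$-saturation of this subset is dense in $M$, whence $s=1$. A slice with $\dim C>0$ contributes only if $\theta$ has a prescribed restriction to $S(F)$. This excludes $O(q^{r-1})$ characters.
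\end{proof}

\section{The Weil representation of $E_7(F)$ and of related groups}
\subsection{} In this section $H=G\to\Sp(V)$, so that $M=V$ and $\Gamma=\omega$. Let $(G,V)$ be one of the four pairs in Theorem (3). We use the following classical facts.
\begin{itemize}
\item The invariants of $V$ are generated by one quartic form.
\item The weights have multiplicity one and squared length $3/2$, the roots having squared length $2$. Their pairings with the coroots lie in $\{0,\pm1\}$.
\item For each root, the number of pairs of opposite weights not orthogonal to it is $4$, $6$, $8$ or $12$ respectively.
\end{itemize}
In particular each weight is a primitive character, and none is proportional to a root. Let $a_1,\dots,a_k$ represent the pairs of opposite weights.

\begin{lemma}\label{pfaffian}
The product $P=\prod_{i=1}^k(a_i^{1/2}-a_i^{-1/2})$ is a regular function on $T$ defined over $F$.
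\end{lemma}
\begin{proof}
The character $\prod a_i$ has even pairing with every coroot. As $G$ is simply connected, it is a square, so $P$ is a regular function.

Frobenius acts on the weights through an automorphism of the root system, and multiplies $P$ by $-1$ raised to the number of sign changes. A reflection sends no weight to its opposite. It therefore fixes some of the $a_i$ and exchanges the other pairs two by two, and it preserves $P$. Modulo $W$, the only other possible automorphisms are the permutations of the factors of $\SL_2^3$, and $-1$ for $\SL_6$. The former permute the four weights with an even number of minus signs. The latter makes $10$ sign changes. So all of them preserve $P$.
\end{proof}

\begin{proof}[Proof of Theorem (3)]
By (\ref{corank}) we have $r'+2c=1$, so $c=0$ and $r'=1$. By Lemma \ref{slices}, every slice has $\codim C\leq1$.

If $C=T$, then $Z=\{0\}$ and $\Delta_Y=P^2$. By Lemma \ref{pfaffian}, $\kappa_Z=1$. This slice contributes $\delta(\theta,T)$.

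If $\codim C=1$, then $V^C\neq0$, so $C=\ker a$ for a weight $a$. Conversely, for $C=\ker a$ we have $L_C=T$, and $M(C)$ is the plane spanned by the weight spaces of $a^{\pm1}$. So this is a slice. It is Frobenius stable exactly when $\{a,a^{-1}\}$ is Galois stable. On $C$ we have $\Delta_Y=Q^2$, where $Q$ is the restriction of $P/(a-1)$. The Galois conjugate of $Q$ is the restriction of $P/(a^{\epsilon_a}-1)$, which is $\epsilon_aQ$. Hence $\kappa_Z=\epsilon_a$, and the slice contributes $\epsilon_a\delta(\theta,\ker a)$.
\end{proof}

\subsection{} We end with an example in which $C$ need not be a subgroup. Let $G=\SL_2$ act on the space $V$ of binary cubic forms. Again there is one invariant, so $c=0$. Put $\epsilon=\varepsilon_G\varepsilon_T$, so that $|T(F)|=q-\epsilon$. Choose coordinates $u,v$ over $\overline F$ on which $T$ acts by $t^{\pm1}$. The moment map is the Hessian, and the slices are the following.
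\begin{itemize}
\item[(i)] $C=\{1\}$ and $Z=\{au^3+bv^3\mid ab\neq0\}$. Here $\Delta_Y=1$, and the contribution is $\epsilon$.
\item[(ii)] $C=\{s\}$ with $s$ of order $3$, and $Z=\langle u^3,v^3\rangle$. Here $\Delta_Y=-3$. The slice is stable exactly when $3$ divides $q-\epsilon$, and then $\chi(-3)=\epsilon$.
\item[(iii)] $C=T$ and $Z=\{0\}$. Here $\Delta_Y=(t+t^{-1}-2)^2(t+t^{-1}+1)^2$, so $\kappa_Z=1$.
\end{itemize}
Theorem (2) gives
$$\langle\omega,R_T^G(\theta)\rangle=\delta(\theta,T)+\epsilon\sum_{s\in T(F),\ s^3=1}\theta(s).$$
When $3$ divides $|T(F)|$, an irreducible character $\epsilon R_T^G(\theta)$ therefore occurs with multiplicity $3$ or $0$. Otherwise it occurs exactly once.

\end{document}
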